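\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\GL}{{\mathbf{GL}}}
\newcommand{\Mat}{{\mathsf{Mat}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Calogero-Moser space, hook lengths and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Ginzburg expressed the $\BC^*$-character of the
scheme-theoretic zero fiber of the Calogero-Moser space through Kostka
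polynomials. We give a short proof of their formula and of its cyclic
version, using only linear algebra at a fixed point and a comparison of two
Koszul complexes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this paper is to give an elementary proof of the two main
theorems of \cite{fg}. They concern the {\em Calogero-Moser space}
$$\CC_n:=\{(X,Y)\in\Mat_n\times\Mat_n\ \mid\ \rk([X,Y]+1)=1\}/\!/\GL_n,$$
a smooth affine variety of dimension $2n$, see \cite{kks}, \cite{w}. The
characteristic polynomials of $X$ and $Y$ define a map
$p:\CC_n\to\BA^{(n)}\times\BA^{(n)}$, where $\BA^{(n)}=\BA^n/\fS_n$.
Wilson \cite{w} labelled the points of $p^{-1}(0,0)$ by the partitions of
$n$. Write $\CO_\lambda$ for the local ring of the {\em scheme}
$p^{-1}(0,0)$ at the point labelled $\lambda$.

\subsection{}\label{main}
Let $c\in\BC^*$ act by $(X,Y)\mapsto(c^{-1}X,cY)$. Then each $\CO_\lambda$
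is a finite dimensional $\BC^*$-module, with character
$\ch\CO_\lambda\in\BZ[q,q^{-1}]$. Let $h(u)$ be the hook length of a box
$u$. As in \cite{fg}, normalize the {\em Kostka polynomial} by
$$K_\lambda(q):=(1-q)\cdots(1-q^n)\prod\nolimits_{u\in\lambda}(1-q^{h(u)})^{-1}.$$

\smallskip
{\bf Theorem} (\cite{fg}, 1.2). {\em If $\lambda$ is a partition of $n$,
then $\ch\CO_\lambda=K_\lambda(q)K_\lambda(q^{-1})$.}
\smallskip

Setting $q=1$ shows that $\dim\CO_\lambda$ is the square of the dimension of
the irreducible $\fS_n$-module attached to $\lambda$, as conjectured in
(\cite{eg}, 17.14).

\subsection{}\label{second}
For $\Gamma=\BZ/N\BZ$ there is a cyclic Calogero-Moser space
$\CC_{\Gamma,n}$, with its own map $p$ and $\BC^*$-action, see
\ref{cyclic}. The points of its zero fiber are labelled by the $N$-tuples of
partitions $\Lambda=(\lambda^{(0)},\ldots,\lambda^{(N-1)})$ of total size
$n$. Let $\CO_\Lambda$ be the corresponding local rings, and put
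$$K_\Lambda(q):=(1-q)\cdots(1-q^n)\prod\nolimits_{i}
\prod\nolimits_{u\in\lambda^{(i)}}(1-q^{h(u)})^{-1}.$$

\smallskip
{\bf Theorem} (\cite{fg}, 1.5). {\em For every such $\Lambda$ one has
$\ch\CO_\Lambda=K_\Lambda(q)K_\Lambda(q^{-1})$.}

\subsection{}
We know of two earlier proofs. The one in \cite{fg} treats $X$ and $Y$
separately. It identifies the nilpotent locus of $Y$ with a union of
Schubert cells through Wilson's adelic Grassmannian. It then finds the
multiplicities of these cells by means of a relative compactification and
Schubert calculus.

Gordon's proof (\cite{g}, 5.6, 6.4, 6.5) realizes $\CC_n$ as the spectrum of
the center of a rational Cherednik algebra. It uses the equality of the
smooth and Azumaya loci, a reciprocity law for baby Verma modules, and
formulas for fake degrees. That method applies to all complex reflection
groups, which we do not attempt here. Hird \cite{h} combines Cherednik
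algebras with the Wronski map to present the local rings by generators and
relations.

\subsection{}
We treat $X$ and $Y$ together. The zero fiber is a finite scheme cut out of
a smooth $2n$-fold by $2n$ equations, of weights $\pm1,\ldots,\pm n$. The
tangent weights at $\lambda$ are the numbers $\pm h(u)$. The Koszul complex
then gives
\begin{equation}\label{answer}
\ch\CO_\lambda=\frac{\prod_{j=1}^n(1-q^j)(1-q^{-j})}
{\prod_{u\in\lambda}(1-q^{h(u)})(1-q^{-h(u)})},
\end{equation}
which is Theorem \ref{main}. Since the weights have both signs, the local
ring of $\CC_n$ has no Hilbert series, but the argument does not need one.

Finiteness is proved in Section 2, the tangent weights are found in
Section 3, and \eqref{answer} is deduced in Section 4. The cyclic case, in
Section 5, follows by keeping the weights divisible by $N$. We assume only
standard facts on quotients by reductive groups, regular local rings and
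partitions. No classification of nilpotent pairs is needed to compute the
character: the identity \eqref{key} produces both the partition and its
hooks. Wilson's matrices are quoted only to match our labels with his.

\subsection{Attributions}
The ingredients are known individually. The tangent character is computed
as for Hilbert schemes (\cite{n}, Ch.~5). For $\CC_n$ this was done by
Felder and Veselov (\cite{fv}, Theorem 9), starting from Wilson's matrices.
The hook form appears in Nekrasov's appendix to \cite{fv} and, for half of
the tangent space, in (\cite{fg}, 3.2). The inequality used in
\ref{hooks} amounts to the dimension formula for quiver varieties of type
$A_\infty$, whose relation to the fixed points is discussed in \cite{p}.
The triangularization in \ref{finite} is due to Laffey \cite{l} and
Guralnick \cite{gu}, and we recall its usual proof, cf.\ \cite{clr}.
Lemma \ref{koszul} is a standard local form of localization in equivariant
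$K$-theory. Its positively graded case is applied to Schubert cells in
(\cite{fg}, 4.2) and to Higgs bundles in \cite{hh}. Our contribution is to
apply it to the whole map $p$, so that no multiplicity has to be computed
separately. We have not found this route in the literature.

\section{Nilpotent pairs}

\subsection{The Calogero-Moser space}\label{CM}
We recall the construction from (\cite{w}, \S1). Put $V=\BC^n$ and
$G=\GL(V)$. For $\xi=(X,Y,v,w)$ in
$R:=\End V\oplus\End V\oplus V\oplus V^*$, let $\mu(\xi)=[X,Y]-vw$, and set
$M=\mu^{-1}(-1)$. A matrix $vw$ of rank one determines $(v,w)$ up to the
action of the scalars in $G$, so $\CC_n=M/\!/G$.

Let $\xi\in M$. If a subspace $0\ne U\ne V$ were stable under $X$ and $Y$,
then $vw=[X,Y]+1$ would have nonzero trace on both $U$ and $V/U$. This is
impossible in rank one. By Schur's lemma, an operator which commutes with
$X,Y$ and kills $v$ is therefore zero. Hence $G$ acts freely on $M$ and, by
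the trace pairing, $d\mu$ is surjective at $\xi$. So $M$ is smooth and
$M\to\CC_n$ is a principal $G$-bundle. The tangent space $T_x$ at the image
$x$ of $\xi$ is the only cohomology of the complex
\begin{equation}\label{complex}
0\longrightarrow\End V\longrightarrow R
\stackrel{d\mu}{\longrightarrow}\End V\longrightarrow0,
\end{equation}
in which the first map is the infinitesimal action of $G$.

\subsection{Lemma}\label{finite}
{\em The set $p^{-1}(0,0)$ is finite. Consequently the connected group
$\BC^*$ fixes each of its points.}
\smallskip

{\em Proof.} First we show that nilpotent operators $X,Y$ with
$\rk[X,Y]\le1$ are strictly upper triangular in a common basis. By induction
it is enough to find a proper nonzero stable subspace when $\dim V>1$. If
$X=0$, take a line in $\Ker Y$. Otherwise $\Ker X$ and $\im X$ are proper
and nonzero. If $\Ker X$ is not $Y$-stable, choose $e\in\Ker X$ with
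$XYe\ne0$. Then $XYe=[X,Y]e$ spans $\im[X,Y]$. Thus $\im[X,Y]\subset\im X$,
and $\im X$ is $Y$-stable.

Now let $\CN$ be the affine variety of triples $(X,Y,t)$ with $X,Y$
nilpotent, $t\in\BC$ and $\rk([X,Y]+t)\le1$. The scaling $(cX,cY,c^2t)$
contracts $\CN/\!/G$ to a point $o$, so $o$ lies on every irreducible
component. A strictly triangular pair has $(0,0)$ in the closure of its
orbit, so $o$ is the only zero of $t$ on $\CN/\!/G$. By Krull's principal
ideal theorem, each component is either $\{o\}$ or a curve on which $t$ is
not constant. Hence the locus $t=1$ is finite, and this locus is
$p^{-1}(0,0)$. \hfill$\Box$

\section{$\BC^*$-action on tangent spaces}

\subsection{}\label{grading}
Lift the action to $R$ by $c\cdot\xi=(c^{-1}X,cY,v,w)$. Let $\xi\in M$
represent a fixed point $x$. Since $M\to\CC_n$ is a principal bundle, there
is a unique algebraic homomorphism $\rho:\BC^*\to G$ with
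$c\cdot\xi=\rho(c)\xi$. Let $V=\bigoplus_kV_k$ be its weight decomposition,
and put
$$d_k=\dim V_k,\qquad D=\sum\nolimits_kd_kq^k,\qquad D^*=D(q^{-1}).$$
The action $\eta\mapsto\rho(c)^{-1}(c\cdot\eta)$ on $R$ fixes $\xi$ and
induces the given action on $\CC_n$. It makes \eqref{complex} equivariant.
The two outer terms have character $DD^*$, and the middle term has character
$(q^{-1}+q)DD^*+D^*+D$. Therefore $\ch T_x$ equals
\begin{equation}\label{tangent}
\tau(D):=D+D^*-(1-q)(1-q^{-1})DD^*.
\end{equation}

\subsection{}\label{maya}
Put $\eps_k=1$ for $k<0$ and $\eps_k=0$ for $k\ge0$. A {\em Maya diagram} is
a sequence $(m_k)_{k\in\BZ}$ of zeros and ones such that $m_k-\eps_k$ has
finite support and sum zero. Equivalently,
$\{k\mid m_k=1\}=\{\lambda_i-i\mid i\ge1\}$ for a unique partition
$\lambda$. Summing along the rows of $\lambda$ gives
\begin{equation}\label{contents}
\sum_k(m_k-\eps_k)q^k=\sum_i(q^{\lambda_i-i}-q^{-i})
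=(1-q^{-1})\sum_{(i,j)\in\lambda}q^{j-i}.
\end{equation}
The zeros of the sequence occur at the places $j-1-\lambda'_j$, $j\ge1$,
where $\lambda'$ is the transposed partition (\cite{m}, I.(1.7)). The
difference $(\lambda_i-i)-(j-1-\lambda'_j)$ equals $h(i,j)$ if
$(i,j)\in\lambda$, and is negative otherwise. So for $r>0$ we have
\begin{equation}\label{count}
\#\{u\in\lambda\mid h(u)=r\}=\sum\nolimits_km_{k+r}(1-m_k).
\end{equation}

\subsection{Lemma}\label{hooks}
{\em Let $D=\sum d_kq^k\in\BZ[q,q^{-1}]$, and suppose that the constant term
of $\tau(D)$ is nonnegative. Then $m_k:=\eps_k+d_k-d_{k+1}$ is the Maya
diagram of a partition $\lambda$, and}
$$D=\sum_{(i,j)\in\lambda}q^{j-i},\qquad
\tau(D)=\sum_{u\in\lambda}\bigl(q^{h(u)}+q^{-h(u)}\bigr).$$

{\em Proof.} Put $a_k=d_k-d_{k+1}$, so that $(1-q^{-1})D=\sum a_kq^k$ and
$\sum a_k=0$. For $r\ge0$, the coefficient of $q^r$ in $\tau(D)$ is
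\begin{equation}\label{key}
\tau_r=d_r+d_{-r}-\sum\nolimits_ka_{k+r}a_k=\sum\nolimits_km_{k+r}(1-m_k).
\end{equation}
To check the second equality, expand $(\eps_{k+r}+a_{k+r})((1-\eps_k)-a_k)$
and use
$$\eps_{k+r}(1-\eps_k)=0,\qquad\sum\nolimits_{k\ge0}a_{k+r}=d_r,\qquad
\sum\nolimits_{k<-r}a_k=-d_{-r}.$$

Take $r=0$. The $m_k$ are integers, so every term $m_k(1-m_k)$ is $\le0$.
Since $\tau_0\ge0$, all these terms vanish. Thus $\tau_0=0$ and $(m_k)$ is a
Maya diagram. The formula for $D$ follows from \eqref{contents}. The formula
for $\tau(D)$ follows from \eqref{key}, \eqref{count} and the symmetry of
$\tau(D)$ under $q\mapsto q^{-1}$. \hfill$\Box$

\subsection{}\label{labels}
At a fixed point $x$, the constant term of $\tau(D)=\ch T_x$ is a dimension.
So the Lemma applies and yields a partition $\lambda$ of $D(1)=n$ such that
{\em the weights of $T_x$ are the numbers $\pm h(u)$, $u\in\lambda$.}

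Up to transposition, $\lambda$ is Wilson's label of $x$. Indeed, in his
representative for a partition with Frobenius coordinates
$(\alpha_i\mid\beta_i)$, the matrix $Y$ has one Jordan block for each $i$,
and the degrees in that block are, up to an overall sign,
$-\beta_i,\ldots,\alpha_i$. See (\cite{w}, 6.11) and (\cite{fv},
Proposition 6 and Corollary 7). These degrees are the contents $j-i$ of the
boxes of that partition. Transposition does not matter here, because
$K_{\lambda'}=K_\lambda$.

\section{The zero fiber as a complete intersection}

\subsection{Lemma}\label{koszul}
{\em Let $\BC^*$ act on a smooth affine variety $Z$. Let $x$ be a fixed
point, with cotangent weights $\alpha_1,\ldots,\alpha_d$. Let
$f_1,\ldots,f_d\in\BC[Z]$ be functions of weights $\beta_1,\ldots,\beta_d$
which have $x$ as an isolated common zero. Then
$A:=\CO_{Z,x}/(f_1,\ldots,f_d)$ satisfies}
$$\ch A\cdot\prod\nolimits_i(1-q^{\alpha_i})=\prod\nolimits_i(1-q^{\beta_i}).$$

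{\em Proof.} Put $\CO=\CO_{Z,x}$. By complete reducibility, we may choose
local coordinates $z_i\in\BC[Z]$ at $x$ of weights $\alpha_i$. Let $E$ and
$F$ be the linear spans of the $z_i$ and of the $f_i$. Both $(z_i)$ and
$(f_i)$ are systems of parameters in the regular local ring $\CO$, hence
regular sequences. So the Koszul complexes $\CO\otimes\wedge^\bullet E$ and
$\CO\otimes\wedge^\bullet F$ are equivariant free resolutions of $\BC$ and
of $A$, respectively.

Computing $\Tor^\CO_\bullet(A,\BC)$ from each resolution, we see that the
finite dimensional complexes $A\otimes\wedge^\bullet E$ and
$\wedge^\bullet F$ have equivariantly isomorphic homology. The alternating
sums of the traces of $q\in\BC^*$ on their terms are the two sides of the
formula. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
The scheme $p^{-1}(0,0)$ is defined by the $2n$ non-leading coefficients of
the characteristic polynomials of $X$ and $Y$. Their weights are
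$\pm1,\ldots,\pm n$. By Lemma \ref{finite}, the point $\lambda$ is fixed and
is an isolated common zero. By \ref{labels}, its cotangent weights are the
$2n$ numbers $\pm h(u)$. Lemma \ref{koszul} now gives \eqref{answer}.
\hfill$\Box$

\section{The cyclic case}

\subsection{}\label{cyclic}
We use the definition from (\cite{fg}, 5.1). View $\Gamma$ as the group of
$N$-th roots of unity in $\BC^*$. The fixed locus $\CC_{nN}^\Gamma$ is
smooth, and its tangent space at $x$ is $T_x^\Gamma$. As in \ref{grading}, a
point of this locus determines a representation $\rho$ of $\Gamma$ on
$V=\BC^{nN}$, whose isomorphism class is locally constant. The space
$\CC_{\Gamma,n}$ is the open and closed part of $\CC_{nN}^\Gamma$ on which
$V$ is a multiple of the regular representation.

On $\CC_{\Gamma,n}$, the characteristic polynomials of $X$ and $Y$ involve
only powers of the variable divisible by $N$. The map $p$ records their $2n$
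remaining non-leading coefficients, of weights $\pm N,\ldots,\pm nN$. The
torus in Theorem \ref{second} is $\BC^*/\Gamma$, identified with $\BC^*$ by
$c\mapsto c^N$. Passing to it divides all weights by $N$.

\subsection{}\label{quotient}
By Lemma \ref{finite}, a point $x$ of the zero fiber of $\CC_{\Gamma,n}$ is
isolated in that fiber and is fixed by $\BC^*$. Let $\lambda$ be its
partition of $nN$, with Maya diagram $m_k=\eps_k+a_k$. The condition on
$\rho$ says that $\sum_kd_{Nk+i}=n$ for every $i$. Hence
$\sum_ka_{Nk+i}=0$. For $0\le i<N$ we also have $\eps_{Nk+i}=\eps_k$, so
$(m_{Nk+i})_{k\in\BZ}$ is the Maya diagram of a partition $\lambda^{(i)}$.
Differentiating \eqref{contents} at $q=1$ gives
$$nN=|\lambda|=\sum\nolimits_{i,k}(Nk+i)\,a_{Nk+i}
=N\sum\nolimits_i|\lambda^{(i)}|.$$
Thus $\Lambda=(\lambda^{(i)})$, the {\em $N$-quotient} of $\lambda$, has
total size $n$.

This is the label of $x$ in (\cite{fg}, 3.1 and 5.2), where the monomials
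$z^{nN-1-(\lambda_j-j)}$, $1\le j\le nN$, are sorted by their exponents
modulo $N$. Conventions may reorder or transpose the $\lambda^{(i)}$, which
does not change $K_\Lambda$.

\subsection{Proof of Theorem \ref{second}}\label{end}
For $r>0$, formula \eqref{key} shows that each of the weights $\pm Nr$
occurs in $T_x^\Gamma$ with multiplicity
$$\tau_{Nr}=\sum_{i=0}^{N-1}\sum_km_{N(k+r)+i}\,(1-m_{Nk+i}).$$
By \eqref{count}, this is the number of hooks of length $r$ in all the
$\lambda^{(i)}$ together. The weight $0$ does not occur. After division by
$N$, the cotangent weights of $\CC_{\Gamma,n}$ at $x$ are therefore the $2n$
numbers $\pm h(u)$, $u\in\lambda^{(i)}$, and the equations of the fiber have
weights $\pm1,\ldots,\pm n$. Lemma \ref{koszul} gives
$\ch\CO_\Lambda=K_\Lambda(q)K_\Lambda(q^{-1})$. \hfill$\Box$

\subsection{Other parameters}
Both theorems are now proved. We add that the argument also covers every
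smooth member of the family of cyclic quiver varieties in (\cite{eg}, \S11).

Let $V=\bigoplus_{i\in\BZ/N\BZ}V^i$ with $\dim V^i=n$, let
$G=\prod\GL(V^i)$, and let $\theta$ be an operator which is scalar on each
$V^i$. Let $M_\theta$ be the variety of solutions of $[X,Y]+\theta=vw$ with
$X$ of degree $-1$, $Y$ of degree $1$, $v\in V^0$ and $w\in(V^0)^*$. Assume
that $\tr\theta\ne0$ and that, for every solution, no proper nonzero graded
subspace is stable under $X$ and $Y$. This is equivalent to the smoothness
of $M_\theta/\!/G$, see (\cite{bm}, 2.C). Define $p$ and the torus action as
in \ref{cyclic}. Three adjustments are needed.

{\sf (i)} In \ref{CM}, apply Schur's lemma to operators of degree zero. The
action of $G$ is again free. The tangent complex is the subcomplex of
\eqref{complex} formed by the homogeneous components of the prescribed
degrees.

{\sf (ii)} In \ref{finite}, use graded pairs with $\rk([X,Y]+t\theta)\le1$.
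The stable subspaces in that proof can be taken graded, so $o$ is still the
only zero of $t$. The zero fiber is contained in the finite locus $t=1$.

{\sf (iii)} In \ref{grading}, freeness forces $\rho(\zeta)$, for
$\zeta\in\Gamma$, to act on $V^i$ by $\zeta^i$. So
$V^i=\bigoplus_{k\equiv i}V_k$, and the tangent character consists of the
terms of $\tau(D)$ whose exponents are divisible by $N$. These include the
constant term, so Lemma \ref{hooks} applies.

The computations of \ref{quotient} and \ref{end} now attach to each point of
the zero fiber an $N$-tuple $\Lambda$, and show that its local ring has
character $K_\Lambda(q)K_\Lambda(q^{-1})$. For a comparison of these labels
with those coming from Cherednik algebras, see (\cite{p}, Theorems 1.1 and
1.2).

\end{document}
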